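\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\B}{\mathbb B}
\newcommand{\Sph}{\mathbb S}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\title[Approximation of mappings of rank at most $1$]{A short proof of smooth approximation for mappings of rank at most $1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Goldstein and Haj\l{}asz proved that on a simply connected domain $\Omega\subset\R^n$, a locally Lipschitz map $f:\Omega\to\R^m$ with $\rank Df\leq 1$ a.e.\ is a locally uniform limit of smooth maps of rank at most $1$. Their argument rests on factorization through metric trees. We give a short proof that needs no analysis on metric spaces: we push the $2$-skeleton of a triangulation of $\Omega$ into a grid of lines, and fill in the remaining simplices using the asphericity of graphs. The proof works on every open set $\Omega$, and it gives uniform convergence on all of $\Omega$.
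\end{abstract}

\maketitle

\section{Introduction}

Can a mapping be smoothed without raising the rank of its derivative? Ga\l{}\k{e}ski \cite[Conjecture~1.1]{Gal} proposed that it always can.

\begin{conjecture}\label{conj}
For $\Omega\subset\R^n$ open and $1\leq k<n$, every $f\in C^1(\Omega,\R^n)$ with $\rank Df\leq k$ is a uniform limit of maps $g\in C^\infty(\Omega,\R^n)$ with $\rank Dg\leq k$.
\end{conjecture}

Goldstein and Haj\l{}asz \cite{GH1} found counterexamples, for instance with $n=5$ and $k=3$. For $k=1$, however, they later obtained a positive result \cite[Theorem~1.7]{GH2}.

\begin{theorem}[Goldstein--Haj\l{}asz]\label{old}
On a simply connected domain $\Omega\subset\R^n$, every locally Lipschitz map $f:\Omega\to\R^m$ with $\rank Df\leq 1$ a.e.\ is the limit, uniformly on compact sets, of a sequence of maps $g_\nu\in C^\infty(\Omega,\R^m)$ with $\rank Dg_\nu\leq 1$ everywhere.
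\end{theorem}

Their proof, the only one we know of, builds on the work of Wenger and Young \cite{WY} and of Esmayli and Haj\l{}asz \cite{EH}. It associates with $f$ a quotient metric space and shows that this space is a metric tree. The tree is then retracted onto a finite subtree, which is embedded in a Euclidean space, where the smoothing takes place. Most of the effort goes into recognizing the tree. This requires a characterization of metric trees by Lipschitz loops, and a rank estimate for compositions of Lipschitz maps to which the chain rule does not apply.

The purpose of this note is to give a proof that needs none of these steps. It also yields a stronger statement.

\begin{theorem}\label{main}
Let $\Omega\subset\R^n$ be any open set, and let $f:\Omega\to\R^m$ be locally Lipschitz with $\rank Df\leq 1$ a.e. Then there are maps $g_\nu\in C^\infty(\Omega,\R^m)$, with $\rank Dg_\nu\leq 1$ everywhere, that converge to $f$ uniformly on $\Omega$.
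\end{theorem}

This contains Theorem~\ref{old}. Since there is no restriction on $\Omega$ and the convergence is uniform, it also settles the rank one case of the conjecture in its original form.

\begin{corollary}
Conjecture~\ref{conj} is true for $k=1$.
\end{corollary}

Here is the idea of the proof. Let $\Gamma\subset\R^m$ be the union of the edges of the integer lattice. Off a set of codimension $2$, the points of $\R^m$ can be smoothly rounded to nearby points of $\Gamma$. We would like to round the values of $f$, but they need not avoid the exceptional set: Kaufman \cite{Kau} constructed a $C^1$ map of rank at most $1$ from a cube onto a square. On the other hand, the image of a generic \emph{triangle} has zero area, and a generic translate of it does avoid the exceptional set. Thus we can round $f$ on the $2$-skeleton of a fine triangulation of $\Omega$. The other simplices cost nothing, because a sphere of dimension at least $2$ in a graph can be contracted within its own image. We obtain a continuous map $\Omega\to\Gamma$ close to $f$, which we smooth and round once more.

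The individual tools are classical. Pushing a set of small measure into a skeleton of a generically placed grid is the idea behind the deformation theorem of Federer and Fleming \cite{FF}. Choosing a generic skeleton of the domain by Fubini's theorem is standard in the theory of Sobolev mappings, see \cite{White,HL}, and the asphericity of graphs is textbook material \cite[Example~1B.1]{Hat}. Approximation by maps with one-dimensional image appears in \cite[Corollary~4]{WY}. Restoring the rank condition after smoothing, by means of a map that is flattened in each coordinate, is taken from \cite{GH1,GH2}. What is new here, as far as we know, is the reduction of the problem to the $2$-skeleton, which replaces the factorization theorem.

Section~\ref{S2} contains the rounding and filling lemmas for $\Gamma$. In Section~\ref{S3} we put $f$ in general position on the $2$-skeleton, and in Section~\ref{S4} we prove Theorem~\ref{main}.

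\subsection*{Notation}
We write $\B^n(x,t)$ for open Euclidean balls in $\R^n$, and $\B^n=\B^n(0,1)$. In the target we use the norm $\|y\|=\max_i|y_i|$, also when measuring diameters. Smooth means $C^\infty$. Simplices are closed and rectilinear, and a triangle is a $2$-simplex. We assume that $n,m\geq 2$, since otherwise the rank condition is void and Theorem~\ref{main} follows from Lemma~\ref{smooth} below.

\section{Mappings into the grid}\label{S2}

Put $H=\Z+\frac12$ and
\begin{align*}
\Gamma&=\{y\in\R^m:\ y_i\notin\Z \text{ for at most one index } i\},\\
W&=\{y\in\R^m:\ y_i\in H \text{ for at most one index } i\}.
\end{align*}
The set $\Gamma$ is a graph whose vertices are the points of $\Z^m$ and whose edges are unit segments. The set $W$ is open, and
\begin{equation}\label{nbhd}
p\in\Gamma,\quad \|y-p\|<\tfrac12\qquad\Longrightarrow\qquad y\in W.
\end{equation}

\subsection{Smoothing and rounding}
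We use the usual approximation by a partition of unity, see \cite[Theorem~6.21]{Lee}.

\begin{lemma}\label{smooth}
If $U$ is an open subset of a Euclidean space, and $u:U\to\R^\ell$ and $\theta:U\to(0,\infty)$ are continuous, then there is a smooth $v:U\to\R^\ell$ with $\|v-u\|<\theta$ on $U$.
\end{lemma}

In particular, approximating $\theta/2$ with error less than $\theta/2$, we find a smooth function $\delta$ with $0<\delta<\theta$.

\begin{lemma}\label{round}
There is a smooth map $R:W\to\R^m$ such that $R(W)\subset\Gamma$, and $\rank DR(y)\leq 1$ and $\|R(y)-y\|\leq 1$ for all $y\in W$.
\end{lemma}

\begin{proof}
List the $m$ numbers $\dist(y_i,H)$ in nondecreasing order and let $d(y)$ be the second one. Then $d$ is continuous and $0<d\leq\frac12$ on $W$. Choose a smooth function $\delta$ on $W$ with $0<\delta<d$, and a nonnegative $\eta\in C_c^\infty(-1,1)$ with integral $1$. Let $\langle t\rangle=\lfloor t+\frac12\rfloor$ be the integer nearest to $t$, and define
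$$
R_i(y)=\int_\R\langle y_i+\delta(y)s\rangle\,\eta(s)\,ds
=\frac1{\delta(y)}\int_\R\langle t\rangle\,\eta\Big(\frac{t-y_i}{\delta(y)}\Big)\,dt .
$$
The second formula shows that $R$ is smooth, and the first that $|R_i(y)-y_i|\leq\frac12+\delta(y)\leq1$.

At any point of $W$, the inequality $\dist(y_i,H)>\delta(y)$ holds for at least $m-1$ indices $i$. For each of them it persists in a neighborhood, where $R_i(y)=\langle y_i\rangle$ is a locally constant integer. Hence $R(W)\subset\Gamma$ and $\rank DR\leq1$.
\end{proof}

\subsection{Mapping spheres into the grid}

\begin{lemma}\label{fill}
If $\sigma$ is a simplex of dimension at least $3$, then every continuous map $u:\partial\sigma\to\Gamma$ has a continuous extension to $\sigma$ with $u(\sigma)=u(\partial\sigma)$.
\end{lemma}

\begin{proof}
The set $G=u(\partial\sigma)$ is compact and path connected. It meets finitely many edges of $\Gamma$. It meets each of them in at most two closed segments, possibly degenerate, because a path can leave an edge only through an endpoint. Thus $G$ is itself a finite connected graph, and its universal cover $\widetilde G$ is a tree. Since $\partial\sigma$ is simply connected, $u$ lifts to $\widetilde G$. Since $\widetilde G$ is contractible, the lift extends to $\sigma$. Project this extension back to $G$.
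\end{proof}

\section{Lipschitz mappings on the $2$-skeleton}\label{S3}

We need two standard facts about Lipschitz maps: Rademacher's theorem on their differentiability almost everywhere, and the following case of the area formula \cite[Theorem~3.8]{EG}. If $\tau$ is a triangle and $h:\tau\to\R^2$ is Lipschitz with $\det Dh=0$ a.e.\ in $\tau$, then $h(\tau)$ has measure zero.

\begin{proposition}\label{generic}
Let $f$ be as in Theorem~\ref{main}, and let $X\subset\Omega$ be a union of countably many triangles. Then there is a continuous map $F:\Omega\to\R^m$ such that $\|F-f\|\leq2$ on $\Omega$ and $F(X)\subset W$.
\end{proposition}

\begin{proof}
We make one generic shift in the domain and one in the target.

For $x\in\Omega$, let $\rho(x)$ be the supremum of all $t\in(0,1]$ such that $\B^n(x,t)\subset\Omega$ and $\diam f(\B^n(x,t))\leq1$. The function $\rho$ is positive and $1$-Lipschitz, so there is a smooth function $r$ with $0<r<\rho$. For $a\in\B^n$ put
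$$
h^a(x)=f(x+r(x)a).
$$
Then $h^a:\Omega\to\R^m$ is locally Lipschitz and $\|h^a-f\|\leq1$.

Let $N\subset\Omega$ be a Borel set of measure zero outside of which $f$ is differentiable with $\rank Df\leq1$. For each fixed $x$, we have $x+r(x)a\notin N$ for almost all $a\in\B^n$. Apply Fubini's theorem on $\tau\times\B^n$ for each of the countably many triangles $\tau$. It provides a single $a$ such that, in every $\tau$, we have $x+r(x)a\notin N$ for almost all $x\in\tau$ with respect to area. Fix this $a$ and write $h=h^a$. At these points $x$ the ordinary chain rule applies and gives $\rank D(h|_\tau)(x)\leq1$. By the area formula, the sets
$$
Z_{ij}=\{(h_i(x),h_j(x)):x\in X\}\subset\R^2,\qquad 1\leq i<j\leq m,
$$
have measure zero.

As $H\times H$ is countable, the sets $(H\times H)-Z_{ij}$ have measure zero too. Hence there is $b\in\R^m$ with $\|b\|\leq1$ and $(b_i,b_j)\notin(H\times H)-Z_{ij}$ for all $i<j$. This says that at no point of $X$ do two coordinates of $F=h+b$ lie in $H$. Thus $F(X)\subset W$, and $\|F-f\|\leq 2$.
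\end{proof}

\section{Proof of Theorem~\ref{main}}\label{S4}

It suffices to find, for every $f$ as in the theorem, a smooth map $g$ with $\rank Dg\leq1$ and $\|g-f\|\leq6$ on $\Omega$. Indeed, applying this to $\nu f$ and dividing by $\nu$, we get $g_\nu$ with $\|g_\nu-f\|\leq6/\nu$.

\medskip
\noindent{\bf Rounding on the $2$-skeleton.}

An open set $\Omega\subset\R^n$ is the union of a simplicial complex that is locally finite in $\Omega$ \cite[Chapter~III]{AH}. After a subdivision, each simplex lies in a member of any prescribed open cover of $\Omega$ \cite[\S16]{Mun}. Since $f$ is continuous, we can therefore triangulate $\Omega$ so that
\begin{equation}\label{fine}
\diam f(\sigma)\leq1\quad\text{for every simplex }\sigma.
\end{equation}
Let $X$ be the $2$-skeleton, that is, the union of the countably many triangles of this triangulation. Take $F$ from Proposition~\ref{generic} and $R$ from Lemma~\ref{round}. Then $u=R\circ F|_X:X\to\Gamma$ is continuous and
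\begin{equation}\label{onX}
\|u-f\|\leq3\quad\text{on }X.
\end{equation}

\medskip
\noindent{\bf Extension to $\Omega$.}

Using Lemma~\ref{fill}, extend $u$ over the simplices of dimension $3$, then over those of dimension $4$, and so on up to $n$. The resulting map $u:\Omega\to\Gamma$ is continuous, because the triangulation is locally finite. Since $u(\sigma)=u(\partial\sigma)$ whenever $\dim\sigma\geq 3$, induction on the dimension gives $u(\sigma)=u(\sigma\cap X)$ for every simplex $\sigma$. Thus for $x\in\sigma$ there is $x'\in\sigma\cap X$ with $u(x)=u(x')$, and \eqref{fine} and \eqref{onX} yield
$$
\|u(x)-f(x)\|\leq\|u(x')-f(x')\|+\|f(x')-f(x)\|\leq4.
$$

\medskip
\noindent{\bf Smoothing.}

By Lemma~\ref{smooth} there is a smooth map $v:\Omega\to\R^m$ with $\|v-u\|<\frac12$. By \eqref{nbhd} it takes values in $W$, so $g=R\circ v$ is defined and smooth on $\Omega$. We have $\rank Dg\leq1$ everywhere by Lemma~\ref{round} and the chain rule, and
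$$
\|g-f\|\leq\|R\circ v-v\|+\|v-u\|+\|u-f\|\leq1+\tfrac12+4<6.
$$
This proves the theorem. \qed

\begin{remark}
The step that is special to rank one is Lemma~\ref{fill}. For $2\leq k<m$, the $k$-skeleton of the lattice contains topological $k$-spheres, and since $\pi_{k+1}(\Sph^k)\neq0$, the analogous filling statement is false. Nontrivial homotopy groups of spheres are also the source of the counterexamples in \cite{GH1}.
\end{remark}

\end{document}
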